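\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\SGV}{S_{\mathrm{GV}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
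\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{\medskipamount}{-.5em}{\normalfont\bfseries}}
\makeatother
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\arabic*)}, ref=\arabic*, leftmargin=*, topsep=3pt, itemsep=2pt}

\title[Residues and contraction algebras]{Residues and semisimple deformations of contraction algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karmazyn and Pan, and independently Bi, proved that the contraction algebra of a $3$-fold flop is a smooth point of the scheme of algebra structures, and that its only semisimple deformation is $\prod_j M_j(\mathbb{C})^{n_j}$, where the $n_j$ are the Gopakumar--Vafa invariants. We give a short proof. After projecting the $3$-fold onto the flopping curve, its functions become Laurent polynomials with coefficients in the contraction algebra. Comparing coefficients shows that the algebra is spanned by products from two commutative subalgebras, and taking residues shows that its zeroth Hochschild homology is a quotient of $H^1(\Omega^1)$. These two surjections replace the universal contraction algebras and deformed preprojective algebras of the earlier proofs. They also give the existence of the deformation and Toda's dimension formula.
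\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite-dimensional algebra may deform to several semisimple algebras, or to none. The contraction algebra of a flop deforms to exactly one, and the matrix factors of that algebra count curves. The known proofs of this fact pass through the Lie theory of the universal flops. In this paper we derive it from the vanishing of $H^1(\cO)$ on the $3$-fold, by a calculation with Laurent polynomials.

\paragraph{Contraction algebras and Wemyss's question.} Let $k = \mathbb{C}$. By a \emph{flop} we mean a $3$-fold flopping contraction $f\colon Y \to X = \Spec R$ of a curve $C \cong \PP^1$, where $Y$ is smooth and $R$ is a complete local isolated cDV singularity. Let $\Acon$ be its contraction algebra \cite{DW} and $n_1, \dots, n_l$ its genus-zero Gopakumar--Vafa (GV) invariants \cite{K08}, and put
\[
\SGV = \prod_{j=1}^{l} M_j(k)^{n_j}, \qquad N = n_1 + \dots + n_l .
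\]
Wemyss's question \cite[Question~1.2]{JS} is whether $\SGV$ is the one and only semisimple deformation of $\Acon$.

\paragraph{Results.} Write $\Ass_d$ for the scheme of unital associative algebra structures on $k^d$. We give a new proof of the main theorem of Karmazyn and Pan, whose letter we keep.

\begin{thmC}[{Algebra structures; recovering \cite[Thm~C]{KP}}]
Let $f$ be a flop and $d = \dim \Acon$. The scheme $\Ass_d$ is smooth at $[\Acon]$, and its unique irreducible component through this point is the closure of the orbit of $\SGV$. Thus $\Acon$ deforms to $\SGV$ and to no other semisimple algebra. The dimension of the centre is constant near $[\Acon]$.
\end{thmC}

\paragraph{Previous work.} Toda proved that $\dim \Acon = \sum j^2 n_j$ \cite{T}, and with this formula Hua and Toda obtained a deformation to $\SGV$ \cite[Thm~4.2]{HT}. Jelisiejew and Smoktunowicz settled uniqueness in types A and D \cite{JS}, and Pan settled it for a family of type $\mathsf{E}_6$ \cite{Pan}. The strategy of comparing the tangent space of $\Ass_d$ with the semisimple orbit comes from these two papers.

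Theorem~C in general is due to Karmazyn and Pan \cite{KP} and, independently, to Bi \cite{Bi}, who also allows several curves. In both works the main difficulty is the equality $\dim \HH_0(\Acon) = N$, and both obtain it from a presentation of $\HH_0$ of a universal contraction algebra. Karmazyn and Pan find this presentation by lifting logarithmic vector fields to derivations of a deformed preprojective algebra and then transferring to a corner. Bi uses results of Etingof, Latour and Rains on central extensions of preprojective algebras. Both then compute the tangent space using the bimodule periodicity theorem of \cite{JKM}.

\paragraph{The approach.} Two sections of a line bundle of degree one on $C$ give a finite morphism $\pi\colon Y \to \PP^1_R$. Any such morphism has a \emph{Clifford algebra} $\Cl(\pi)$, the universal $R$-algebra $A$ with a homomorphism $\pi_*\cO_Y \to A \otimes_R \cO_{\PP^1_R}$. This notion is due to Krashen and Lieblich \cite{KL}, and its relation to sheaves goes back to \cite{VdB87}. For a flop we shall see that $\Cl(\pi) \cong \Acon$. This is close in spirit to \cite{Fer, AK}, where the relations of a curve are found by substituting matrices into its transition functions. Our main new step is the following general statement.

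\begin{thmA}[Two surjections]
Let $R$ be any commutative noetherian ring and $\pi\colon Y \to \PP^1_R$ a finite morphism with $H^1(Y, \cO_Y) = 0$. Let $B_0$ and $B_\infty$ be the coordinate rings of $\pi^{-1}(0)$ and $\pi^{-1}(\infty)$. Then there are $R$-linear surjections
\begin{thmlist}
\item $B_0 \otimes_R B_\infty \to \Cl(\pi)$;
\item $H^1(Y, \Omega_{Y/R}) \to \HH_0(\Cl(\pi))$.
\end{thmlist}
\end{thmA}

\paragraph{From the surjections to GV invariants.} We apply Theorem~A to a deformation of $f$ over $k[[s]]$ in which $C$ splits into $n_j$ rigid curves of degree $j$, for each $j$. Over $k((s))$, such a curve contributes $j^2$ to the dimension of each side of (1) and $1$ to the dimension of each side of (2). So both maps become bijective when $s$ is inverted. Their sources have no $s$-torsion, because $X$ is a hypersurface in $4$-space. Hence both maps are bijective, and their targets are flat over $k[[s]]$. This gives the following.

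\begin{thmB}[{Flops; recovering \cite{T}, \cite{HT} and \cite[Thm~B(1), (2)]{KP}}]
Let $f$ be a flop.
\begin{thmlist}
\item $\Acon$ deforms to $\SGV$. In particular $\dim \Acon = \sum_j j^2 n_j$.
\item $\dim \HH_0(\Acon) = \dim Z(\Acon) = N$.
\end{thmlist}
\end{thmB}

Theorem~C follows by counting generators and relations of $\Acon$.

\paragraph{Scope.} The facts about flops that we quote are Propositions~\ref{prop:Acon} and~\ref{prop:BKL}. The first lists three standard properties of $\Acon$. The second is the curve count of Bryan, Katz and Leung, which gives the $n_j$ their geometric meaning. Both earlier proofs use it too, and it is the only input that rests on simultaneous resolution. We use no result of \cite{KP} or \cite{Bi}, and we do not treat their further theorems, such as those on the universal algebras and on the centre map.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} states the background, and Section~\ref{sec:reduction} reduces Theorem~C to Theorem~B. Section~\ref{sec:clifford}, which is independent of both, proves Theorem~A. Section~\ref{sec:flops} applies it to flops.

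\paragraph{Conventions.} For an algebra $A$, we write $[A, A]$ for the span of the commutators and $\HH_0(A) = A/[A, A]$. The formation of $\HH_0$ commutes with extension of scalars. Modules are left modules. Theorems~B and~C are unchanged if $\Acon$ is replaced by its opposite, so we fix the convention for $\Acon$ in which Proposition~\ref{prop:Acon}(1) refers to left modules. We put $O = k[[s]]$ and $K = k((s))$, and a subscript $K$ means that $s$ has been inverted. A coherent sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new.

\subsection{Algebra structures}\label{ss:moduli}

We follow \cite[\S2]{JS}. The scheme $\Ass_d$ parametrises associative multiplications on $k^d$ with a fixed unit vector. The stabiliser $G \subset GL_d$ of that vector acts on it, and $\dim G = d^2 - d$. An algebra $A$ \emph{deforms to} $S$ if $[A]$ lies in the closure of $G\cdot[S]$. This holds if there is an $O$-algebra $\cA$, free of rank $d$, with $\cA/s\cA \cong A$ and $\cA_K \cong S \otimes_k K$. Indeed, a basis of $\cA$ containing $1$ defines a map $\Spec O \to \Ass_d$ whose generic point lands in $G\cdot[S]$.

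If $S$ is semisimple, then $\HH^2(S) = 0$, so its orbit is open \cite[Thm~2.14]{JS}. The automorphism group of $S$ has dimension $d - \dim Z(S)$, so
\begin{equation}\label{eq:orbit}
\dim (G\cdot[S]) = d^2 - 2d + \dim Z(S).
\end{equation}

\subsection{Flops and contraction algebras}\label{ss:flops}

Let $f$ be a flop. Then $R = k[[x_1, \dots, x_4]]/(F)$, the morphism $f$ is projective and is an isomorphism away from the closed point of $X$, and $H^1(Y, \cO_Y) = 0$.

\begin{prop}[{Contraction algebras; \cite{DW, VdB04, BIKR, VdB15}}]\label{prop:Acon}
The algebra $\Acon$ is finite-dimensional and local, and has the following properties.
\begin{thmlist}
\item (Modules.) Its category of finite-dimensional modules is $k$-linearly equivalent to the category of acyclic coherent sheaves on $Y$. The simple module corresponds to $\cO_C(-1)$.
\item (Symmetry.) $\Acon \cong \Hom_k(\Acon, k)$ as bimodules. Hence $Z(\Acon)$ is dual to $\HH_0(\Acon)$.
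\item (Relations.) $\Acon$ is the quotient of some $k\langle\!\langle \xi_1, \dots, \xi_m \rangle\!\rangle$ by the closed ideal generated by elements $r_1, \dots, r_m$ with $\sum_i [\xi_i, r_i] = 0$.
\end{thmlist}
\end{prop}

Part (1) is the restriction of Van den Bergh's equivalence \cite[\S3]{VdB04}, and appears in this form in the proof of \cite[Thm~4.4]{HT}. Part (2) comes from Auslander--Reiten duality on the hypersurface $R$; see \cite[\S7]{BIKR} or \cite[\S1.2]{JKM}. Part (3) holds because $\Acon$ is the Jacobi algebra of a potential \cite{VdB15}; see also \cite[\S1.5]{Wem}. The $r_i$ are the cyclic derivatives of the potential, and the identity is checked one word at a time, where the sum telescopes.

\subsection{GV invariants}\label{ss:GV}

The invariant $n_j$ is the length of the Hilbert scheme of $Y$ at a certain curve of multiplicity $j$ supported on $C$ \cite{K08}, so it depends only on the formal neighbourhood of $C$. We use it only through the following description.

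\begin{prop}[{Generic deformations; \cite[\S2.1, Prop~2.3, Lemma~2.8]{BKL}; see also \cite[\S2.4]{T}}]\label{prop:BKL}
There are a quotient $\cR$ of $O[[x_1, \dots, x_4]]$ and a projective morphism $g\colon \cY \to \cX = \Spec \cR$, with $\cY$ flat over $O$, whose reduction modulo $s$ is $f$, and there are distinct $K$-points $p_1, \dots, p_N$ of $\cX_K$, with the following properties.
\begin{thmlist}
\item $g$ is an isomorphism over $\cX_K \setminus \{p_1, \dots, p_N\}$.
\item The completed local ring of $\cX_K$ at $p_i$ is $K[[z]]/(\det z)$, where $z$ is a $2 \times 2$ matrix of variables. Over this ring, $\cY$ is the scheme of pairs $(z, \ell)$ with $\ell \in \PP^1$ and $\im z \subseteq \ell$. In particular the scheme-theoretic fibre $C_i = g^{-1}(p_i)$ is $\PP^1_K$.
\item There are integers $j_i$ with $\deg L|_{C_i} = j_i \deg L|_C$ for every line bundle $L$ on $\cY$, and each $j$ occurs $n_j$ times among them.
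\end{thmlist}
\end{prop}

\begin{proof}
The result in \cite{BKL} is analytic, and we only have to translate it. By finite determinacy we may take $F$ to be a polynomial. The morphism $f$ is the blow-up of an ideal that is invertible off the closed point. A finite $R$-module that is locally free off the closed point descends to the henselian local ring of $\{F = 0\}$ \cite[Thm~3]{El}. Blowing up the descended module shows that $f$ is the completion of an analytic flop.

Bryan, Katz and Leung deform this analytic flop, projectively over its target, over a disc with coordinate $s$. For $s \neq 0$ the deformed map contracts $N$ disjoint $(-1,-1)$-curves, $n_j$ of them of class $j[C]$, to ordinary double points which tend to the origin with $s$, and it is an isomorphism elsewhere. After replacing $s$ by a root, the double points lie on $N$ sections. Pull the family back to the completed local ring $\cR$ of its target at the origin. The sections give the points $p_i$, and (1) follows. The Hessian of the equation is nondegenerate at $p_i$, so the formal Morse lemma gives the ring in (2), after taking a further root of $s$. The two small resolutions of this ring are the one described and its transpose, which gives (2). Finally, the closure of $C_i$ is flat over $O$ and its special fibre has cycle $j_i[C]$, which gives (3).
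\end{proof}

\section{Reduction to a count of traces}\label{sec:reduction}

In this section we bound the tangent space of $\Ass_d$ using only Proposition~\ref{prop:Acon}(3). The argument is the linear algebra behind the standard bimodule complex of a Jacobi algebra \cite{Gin}.

\begin{lem}\label{lem:tangent}
Let $A$ be an algebra of finite dimension $d \ge 1$ with a presentation as in Proposition~\ref{prop:Acon}(3). Then
\[
\dim T_{[A]}\Ass_d \le d^2 - 2d + \dim \HH_0(A).
\]
\end{lem}

\begin{proof}
Put $T = T_{[A]}\Ass_d$. An element of $T$ is a bilinear map $\mu$ such that $b \ast c = bc + \eps\mu(b, c)$ makes $A \oplus \eps A$ an algebra $A_\mu$ over $k[\eps]/(\eps^2)$ with unit $1$. Given $\mu \in T$ and $a \in A^m$, the elements $\xi_i + \eps a_i$ lie in the radical of $A_\mu$. So they define a continuous homomorphism
\[
\phi\colon k\langle\!\langle \xi_1, \dots, \xi_m \rangle\!\rangle \to A_\mu .
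\]
As $r_i$ vanishes in $A$, we have $\phi(r_i) = \eps c_i$ with $c_i \in A$. As $\eps^2 = 0$, the map
\[
\Phi\colon T \oplus A^m \to A^m, \qquad (\mu, a) \mapsto (c_1, \dots, c_m),
\]
is linear.

\emph{The image.} Applying $\phi$ to $\sum [\xi_i, r_i] = 0$ gives $\sum [\xi_i, c_i] = 0$. The map $A^m \to A$, $c \mapsto \sum [\xi_i, c_i]$, has image $[A, A]$, by the identity $[uv, w] = [u, vw] + [v, wu]$. Hence $\dim \im \Phi \le md - \dim [A, A]$.

\emph{The kernel.} If $\Phi(\mu, a) = 0$, then $\phi$ factors through a homomorphism $A \to A_\mu$ of the form $b \mapsto b + \eps\theta(b)$, where $\theta \in \End_k(A)$ and $\theta(1) = 0$. Then $a_i = \theta(\xi_i)$ and $\mu(b, c) = \theta(bc) - b\theta(c) - \theta(b)c$. Hence $\dim \ker \Phi \le d^2 - d$.

Adding the two bounds gives $\dim T \le d^2 - d - \dim [A, A]$.
\end{proof}

\begin{prop}[{The criterion; compare \cite[\S1]{JS}, \cite[Prop~2.11]{Pan}, \cite[\S3]{KP}}]\label{prop:criterion}
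Theorem~B implies Theorem~C.
\end{prop}

\begin{proof}
Let $V$ be the closure of $G\cdot[\SGV]$. It is irreducible, it contains $[\Acon]$ by Theorem~B(1), and it has dimension $d^2 - 2d + N$ by \eqref{eq:orbit}. By Lemma~\ref{lem:tangent} and Theorem~B(2), the tangent space of $\Ass_d$ at $[\Acon]$ has at most this dimension. So $\Ass_d$ is smooth at $[\Acon]$, and $V$ is its only component through that point.

If $\Acon$ deforms to a semisimple algebra $S$, then the closure of the open orbit $G\cdot[S]$ is a component through $[\Acon]$, so it is $V$. The orbits of $S$ and $\SGV$ are then both open in $V$, so they meet, and $S \cong \SGV$.

Finally, $\dim Z$ is upper semicontinuous on $\Ass_d$. It equals $N$ on a dense subset of $V$, so it is at least $N$ on $V$, which is a neighbourhood of $[\Acon]$. It equals $N$ at $[\Acon]$, so it is at most $N$ nearby.
\end{proof}

\section{The Clifford algebra of a map to the line (Theorem~A)}\label{sec:clifford}

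In this section $R$ is any commutative noetherian ring and $\pi\colon Y \to \PP^1_R$ is any finite morphism. Let $t$ be the coordinate on $\PP^1_R$. Then $Y$ is covered by the affine open sets $U_0 = \{t \neq \infty\}$ and $U_\infty = \{t \neq 0\}$, with intersection $U$. The rings $B_0 = \cO(U_0)/(t)$ and $B_\infty = \cO(U_\infty)/(t^{-1})$ are finite over $R$.

\subsection{The algebra and its modules}

Let $\Lambda$ be an $R$-algebra, not necessarily commutative. A \emph{$\Lambda$-section} of $\pi$ is a homomorphism of $\cO_{\PP^1_R}$-algebras $\pi_*\cO_Y \to \Lambda \otimes_R \cO_{\PP^1_R}$. Explicitly, it is a homomorphism of $R[t^{\pm1}]$-algebras
\[
\rho\colon \cO(U) \to \Lambda[t^{\pm1}] \quad\text{with}\quad \rho(\cO(U_0)) \subseteq \Lambda[t] \quad\text{and}\quad \rho(\cO(U_\infty)) \subseteq \Lambda[t^{-1}],
\]
where $t$ is central.

The Clifford algebra $\Cl(\pi)$ is the $R$-algebra with a universal section. To construct it, choose for each $u \in \cO(U)$ an integer $n \ge 0$ such that $t^n u$ extends to $U_0$ and $t^{-n}u$ extends to $U_\infty$. Every section then has $\rho(u) = \sum_{|i| \le n} c_i(u)t^i$. Take the symbols $c_i(u)$ as generators, and impose the relations saying that $\rho$ is a section. Thus $\Cl(\pi)$ is generated over $R$ by the coefficients of the $\rho(u)$. By the universal property, its formation commutes with every base change $R \to R'$.

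\begin{lem}[{Modules; compare \cite{VdB87}, \cite[\S3]{KL}}]\label{lem:modules}
The functor $E \mapsto H^0(Y, E \otimes \pi^*\cO(1))$ is an $R$-linear equivalence from acyclic coherent sheaves on $Y$ to $\Cl(\pi)$-modules that are finite over $R$.
\end{lem}

\begin{proof}
For a coherent sheaf $Q$ on $\PP^1_R$, the resolution $0 \to \cO(-1,-1) \to \cO \to \cO_\Delta \to 0$ of the diagonal gives an exact sequence
\[
H^0(Q) \otimes_R \cO(-2) \to H^0(Q(1)) \otimes_R \cO(-1) \to Q \to H^1(Q) \otimes_R \cO(-2).
\]
So $M \mapsto M \otimes_R \cO(-1)$ is an equivalence from finite $R$-modules to acyclic coherent sheaves on $\PP^1_R$, with inverse $Q \mapsto H^0(Q(1))$.

As $\pi$ is finite, an acyclic coherent sheaf on $Y$ is the same as a sheaf $M \otimes_R \cO(-1)$ with an action of $\pi_*\cO_Y$. Such an action is an $\End_R(M)$-section, that is, a $\Cl(\pi)$-module structure on $M$. An $R$-linear map commutes with the actions exactly when it commutes with their coefficients, so the morphisms agree too.
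\end{proof}

\begin{ex}[{The Laufer flop; compare \cite{AK}}]
This example is not used below. Laufer's $3$-fold is glued from two affine spaces, with coordinates $(t, y_1, y_2)$ and $(t^{-1}, z_1, z_2)$, by
\[
z_1 = t^3y_1 + y_2^2 + t^2y_2^3, \qquad z_2 = t^{-1}y_2 .
\]
The second equation forces $\rho(y_2) = a + bt$. The coefficients of $t$ and $t^2$ in $\rho(z_1)$ must vanish, which says that $ab + ba = 0$ and $a^3 + b^2 = 0$. These are the relations of its contraction algebra \cite[Example~1.3]{DW}.
\end{ex}

\subsection{Proof of Theorem~A}

Put $A = \Cl(\pi)$, with universal section $\rho$. Evaluating $\rho$ at $t = 0$ and at $t = \infty$ gives $R$-algebra homomorphisms $B_0 \to A$ and $B_\infty \to A$. Call their images $A_0$ and $A_\infty$. Let
\[
\Sigma \subseteq A[t^{\pm1}], \qquad \Sigma_0 \subseteq A[t], \qquad \Sigma_\infty \subseteq A[t^{-1}]
\]
be the images under $\rho$ of $\cO(U)$, $\cO(U_0)$ and $\cO(U_\infty)$. Thus $A_0$ and $A_\infty$ consist of the constant terms of the elements of $\Sigma_0$ and $\Sigma_\infty$. Since $H^1(Y, \cO_Y) = 0$, the \v{C}ech complex gives
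\begin{equation}\label{eq:split}
\Sigma = \Sigma_0 + \Sigma_\infty .
\end{equation}

\begin{lem}\label{lem:pencil}
In this notation, the following hold.
\begin{thmlist}
\item Every coefficient of every element of $\Sigma$ lies in $A_0 + A_\infty$.
\item For every $a \in A_0$ there is $b \in A_\infty$ with $a + bt \in \Sigma$. For every $b \in A_\infty$ there is $a \in A_0$ with $a + bt \in \Sigma$.
\end{thmlist}
\end{lem}

\begin{proof}
(1) For constant terms this follows from \eqref{eq:split}, and $\Sigma$ is stable under multiplication by $t^{\pm1}$.

(2) Let $a$ be the constant term of $p \in \Sigma_0$, and write $t^{-1}p = p_0 + p_\infty$ as in \eqref{eq:split}. Then $p - tp_0 = tp_\infty$ is an element of $\Sigma$. The left-hand side lies in $a + tA[t]$. The right-hand side lies in $bt + A[t^{-1}]$, where $b \in A_\infty$ is the constant term of $p_\infty$. So both equal $a + bt$. For the second statement, exchange $t$ and $t^{-1}$ to get $b + at^{-1} \in \Sigma$, and multiply by $t$.
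\end{proof}

\begin{proof}[Proof of Theorem~A]
(1) Let $A_0A_\infty$ be the image of the multiplication map $B_0 \otimes_R B_\infty \to A$. It contains $A_0 + A_\infty$, so by Lemma~\ref{lem:pencil}(1) it contains the generators of $A$. It remains to show that it is a subalgebra, and for this it suffices that $ba' \in A_0A_\infty$ for all $b \in A_\infty$ and $a' \in A_0$.

By Lemma~\ref{lem:pencil}(2) there are $a \in A_0$ and $b' \in A_\infty$ such that $a + bt$ and $a' + b't$ lie in $\Sigma$. The coefficient of $t$ in their product is $ab' + ba'$, and it lies in $A_0 + A_\infty$ by Lemma~\ref{lem:pencil}(1). Hence $ba' \in A_0A_\infty$.

(2) For $u, v \in \cO(U)$ put
\[
\res(u\,dv) = \Bigl(\text{the coefficient of $t^{-1}$ in } \rho(u)\,\frac{d\rho(v)}{dt}\Bigr) \bmod [A, A].
\]
This is $R$-bilinear in $u$ and $v$. A commutator in $A[t^{\pm1}]$ has all its coefficients in $[A, A]$, so the Leibniz rule gives
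\[
\res(u\,d(vw)) = \res(uv\,dw) + \res(wu\,dv).
\]
Hence $\res$ is a well-defined $R$-linear map $\Omega_{Y/R}(U) \to \HH_0(A)$.

The product $\rho(u)\,d\rho(v)/dt$ lies in $A[t]$ if $u, v \in \cO(U_0)$, and in $t^{-2}A[t^{-1}]$ if $u, v \in \cO(U_\infty)$. So $\res$ kills the forms that extend to $U_0$ or to $U_\infty$, and it descends to $H^1(Y, \Omega_{Y/R})$.

Given $a \in A_0$ and $b' \in A_\infty$, Lemma~\ref{lem:pencil}(2) provides $u$ and $v$ with $\rho(u) = at^{-1} + b$ and $\rho(v) = a' + b't$, for some $b$ and $a'$. Then $\res(u\,dv)$ is the class of $ab'$. These classes span $\HH_0(A)$ by (1).
\end{proof}

\section{Flops (Theorems~B and~C)}\label{sec:flops}

In this section we fix a flop $f$ and a deformation $g\colon \cY \to \cX = \Spec \cR$ as in Proposition~\ref{prop:BKL}, and apply Theorem~A to $\cY$. Every closed point of $\cY$ lies on $C$. As the Cartier divisor $Y = \{s = 0\}$ is regular, so is $\cY$.

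\subsection{Projecting onto the curve}

The following construction is standard; compare \cite[\S3.4]{VdB04}.

\begin{lem}\label{lem:projection}
We have $H^1(\cY, \cO_\cY) = 0$, and there is a finite $\cR$-morphism $\pi\colon \cY \to \PP^1_\cR$ that maps $C$ isomorphically onto $\PP^1_k$. The coordinate rings $B_0$ and $B_\infty$ of $D_0 = \pi^{-1}(0)$ and $D_\infty = \pi^{-1}(\infty)$ are power series rings in two variables over $O$.
\end{lem}

\begin{proof}
As $H^1(Y, \cO_Y) = 0$, multiplication by $s$ is surjective on the finite $\cR$-module $H^1(\cY, \cO_\cY)$. So this module vanishes by Nakayama's lemma.

Choose a closed point $q \in C$ and an element $\tau \in \cO_{\cY, q}$ restricting to a uniformiser of $C$. The zero scheme of $\tau$ is quasi-finite over $\cR$ at $q$. As $\cR$ is complete, $\cO_{\cY, q}/(\tau)$ is finite over $\cR$ \cite[Thm~18.5.11]{EGA}. Its spectrum is therefore closed in $\cY$, and is a Cartier divisor $D_0$ of degree one on $C$. The line bundle $\cO(D_0)$ is trivial on the local scheme $D_0$, and a generator there lifts to a global section because $H^1(\cY, \cO_\cY) = 0$. This section and the canonical one have no common zero, so they define a morphism $\pi$ with $\pi^{-1}(0) = D_0$.

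The map $\pi|_C$ has degree one, so it is an isomorphism onto $\PP^1_k$. Thus the proper morphism $\pi$ has finite fibres over all closed points, and is finite. The ring $B_0$ is local and finite over $\cR$, hence complete. As $t$ restricts to a uniformiser of $C$ at $q$, the pair $s, t$ is part of a regular system of parameters of the $4$-dimensional ring $\cO_{\cY, q}$. So $B_0 \cong O[[y_1, y_2]]$. The same argument applies to $B_\infty$.
\end{proof}

From now on we put
\[
\cA = \Cl(\pi), \qquad \cB = B_0 \otimes_\cR B_\infty, \qquad H = H^1(\cY, \Omega_{\cY/\cR}).
\]
By Theorem~A there are $\cR$-linear surjections $\cB \to \cA$ and $H \to \HH_0(\cA)$.

\subsection{The sources have no torsion}

\begin{lem}\label{lem:B}
$\cB$ is a free $O$-module of finite rank.
\end{lem}

\begin{proof}
The divisors $D_0$ and $D_\infty$ are disjoint, so the finite $\cR$-module $\cB$ vanishes wherever $g$ is an isomorphism. In the same way $\cB/s\cB$ is supported at the closed point of $X$, so it is finite-dimensional. As $\cB$ is complete, it is finite over $O$.

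Now $\cB$ is the quotient of $B_0 \mathbin{\hat\otimes}_O B_\infty \cong O[[y_1, \dots, y_4]]$ by the four elements $x_i \otimes 1 - 1 \otimes x_i$. Together with $s$, they form a system of parameters of this $5$-dimensional regular local ring, hence a regular sequence. So $s$ is a nonzerodivisor on $\cB$.
\end{proof}

The next lemma amounts to the invariance of $h^1(\Omega^1)$ under deformation of a small resolution. This is known from the deformation theory of Calabi--Yau $3$-folds (see Namikawa \cite{Nam} and Friedman and Laza \cite{FL}), and we include the short proof.

\begin{lem}\label{lem:H}
$H$ has no $s$-torsion.
\end{lem}

\begin{proof}
Let $\Omega$ be the sheaf of continuous differentials of $\cY$ over $O$, that is, the quotient of $\Omega_{\cY/O}$ by the relations $dh = \sum_i (\partial h/\partial x_i)\,dx_i$ for $h \in O[[x_1, \dots, x_4]]$. As $Y$ is regular and $\cY$ is flat over $O$, the Jacobian criterion at the closed points shows that $\Omega$ is locally free of rank $3$.

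The kernel of the surjection $\Omega \to \Omega_{\cY/\cR}$ is generated by the $dx_i$, so it is a quotient of $\cO_\cY^4$. As $\cY$ is covered by two affine open sets, $H^1$ is right exact. So this kernel has no higher cohomology, and $H = H^1(\cY, \Omega)$. By the exact sequence
\[
H^0(\cY, \Omega) \to H^0(Y, \Omega|_Y) \to H \xrightarrow{\ s\ } H,
\]
it suffices to lift each global section $\omega$ of $\Omega|_Y$ to $\cY$.

The open set $Y^\circ = Y \setminus C$ is the punctured spectrum of $R$, and on it we have an exact sequence
\[
0 \to \cO_{Y^\circ} \xrightarrow{\ dF\ } \cO_{Y^\circ}^4 \to \Omega|_{Y^\circ} \to 0 .
\]
As $R$ has depth $3$, we have $H^0(Y^\circ, \cO) = R$ and $H^1(Y^\circ, \cO) = 0$. So $\omega = \sum h_i\,dx_i$ on $Y^\circ$, for some $h_i \in R$. This equality holds on all of $Y$, since $\Omega|_Y$ is locally free. Lifting the $h_i$ to $\cR$ lifts $\omega$.
\end{proof}

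\subsection{The special and generic fibres}

\begin{lem}\label{lem:special}
$\cA/s\cA \cong \Acon$.
\end{lem}

\begin{proof}
The algebra $\cA/s\cA$ is the Clifford algebra of $Y \to \PP^1_R$, and it is finite-dimensional as a quotient of $\cB/s\cB$. By Lemma~\ref{lem:modules} and Proposition~\ref{prop:Acon}(1), it is Morita equivalent to $\Acon$ over $k$, and its only simple module is $H^0(\cO_C(-1) \otimes \pi^*\cO(1)) = k$. So both algebras are basic, and they are isomorphic.
\end{proof}

\begin{lem}\label{lem:generic}
With $j_1, \dots, j_N$ as in Proposition~\ref{prop:BKL}(3), the following hold.
\begin{thmlist}
\item $\dim_K \cB_K = \sum_i j_i^2$.
\item $\cA_K \cong \prod_i M_{j_i}(K) = \SGV \otimes_k K$.
\item $\dim_K H_K = N$.
\end{thmlist}
\end{lem}

\begin{proof}
The base change of $\pi$ to $p_i$ is a finite morphism $\pi_i\colon C_i \to \PP^1_K$ of degree $j_i$.

(1) The $\cR_K$-module $\cB_K$ has finite length and is supported at the $p_i$, so we may compute its part at $p_i$ in the model of Proposition~\ref{prop:BKL}(2). There the scheme $D_0 \times_\cX D_\infty$ carries a matrix $z$ and two lines $\ell_0$, $\ell_\infty$ that both contain $\im z$. The lines are distinct at every point, since $D_0 \cap D_\infty = \emptyset$. So $\ell_0 \oplus \ell_\infty = \cO^2$, and $z = 0$ on this scheme. In other words, the maximal ideal of $p_i$ kills the part of $\cB_K$ at $p_i$. Hence
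\[
\cB_K = \prod_i \cO(D_0 \cap C_i) \otimes_K \cO(D_\infty \cap C_i),
\]
and each tensor factor has dimension $\deg \pi_i = j_i$.

(2) As a quotient of $\cB_K$, the $\cR_K$-algebra $\cA_K$ is also the product of its fibres at the $p_i$. These fibres are the algebras $\Cl(\pi_i)$, which are therefore finite-dimensional. The acyclic coherent sheaves on $C_i \cong \PP^1_K$ are the direct sums of copies of $\cO(-1)$. So by Lemma~\ref{lem:modules}, $\Cl(\pi_i)$ is semisimple, with the single simple module $H^0(C_i, \cO(j_i - 1))$. This module has dimension $j_i$ and endomorphism ring $K$. Hence $\Cl(\pi_i) \cong M_{j_i}(K)$.

(3) On $\cY_K$ the sheaf $\Omega_{\cY/\cR}$ is supported on the $C_i$. The model of Proposition~\ref{prop:BKL}(2) has a chart with coordinates $(u, v, w)$ in which the rows of $z$ are $(u, v)$ and $(wu, wv)$. There $\Omega_{\cY/\cR}$ is generated by $dw$, with relations $u\,dw = v\,dw = 0$. The other chart is symmetric. So the restriction of $\Omega_{\cY/\cR}$ to $\cY_K$ is $\bigoplus_i \Omega_{C_i/K}$, and $H_K = \bigoplus_i H^1(C_i, \Omega_{C_i/K}) \cong K^N$.
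\end{proof}

\subsection{Proofs of Theorems~B and~C}

\begin{proof}[Proof of Theorem~B]
(1) By Lemma~\ref{lem:generic}(1) and (2), the surjection $\cB \to \cA$ becomes bijective over $K$. Its kernel is therefore $s$-torsion, and so it is zero by Lemma~\ref{lem:B}. Thus $\cA$ is free of finite rank over $O$. Its special fibre is $\Acon$ by Lemma~\ref{lem:special}, and its generic fibre is $\SGV \otimes_k K$. So $\Acon$ deforms to $\SGV$ (\S\ref{ss:moduli}).

(2) The algebra $\cA_K$ is a product of $N$ matrix algebras, so $\HH_0(\cA)_K$ has dimension $N$. By Lemma~\ref{lem:generic}(3), the surjection $H \to \HH_0(\cA)$ becomes bijective over $K$. Its kernel is therefore $s$-torsion, and so it is zero by Lemma~\ref{lem:H}. Thus the finite $O$-module $\HH_0(\cA) \cong H$ has no torsion, and is free of rank $N$. Its reduction modulo $s$ is $\HH_0(\Acon)$, which therefore has dimension $N$. So does $Z(\Acon)$, by Proposition~\ref{prop:Acon}(2).
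\end{proof}

\begin{proof}[Proof of Theorem~C]
Combine Theorem~B with Proposition~\ref{prop:criterion}.
\end{proof}

\begin{thebibliography}{VdB15}

\bibitem[AK]{AK} P.~S. Aspinwall and S.~Katz, \emph{Computation of superpotentials for D-branes}, Comm. Math. Phys. \textbf{264} (2006), 227--253.

\bibitem[Bi]{Bi} S.~Bi, \emph{Semisimple deformations of contraction algebras for smooth threefold flops}, arXiv:2611.12490.

\bibitem[BKL]{BKL} J.~Bryan, S.~Katz and N.~C. Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001), 549--568.

\bibitem[BIKR]{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. \textbf{217} (2008), 2443--2484.

\bibitem[DW]{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

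\bibitem[El]{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[Fer]{Fer} F.~Ferrari, \emph{Planar diagrams and Calabi--Yau spaces}, Adv. Theor. Math. Phys. \textbf{7} (2003), 619--665.

\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Deformations of some local Calabi--Yau manifolds}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2024), Article~18.

\bibitem[Gin]{Gin} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[HT]{HT} Z.~Hua and Y.~Toda, \emph{Contraction algebra and invariants of singularities}, Int. Math. Res. Not. (2018), no.~10, 3173--3198.

\bibitem[JKM]{JKM} G.~Jasso, B.~Keller and F.~Muro, \emph{The Donovan--Wemyss conjecture via the derived Auslander--Iyama correspondence}, in: Triangulated categories in representation theory and beyond, Abel Symp. \textbf{17}, Springer, 2024.

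\bibitem[JS]{JS} J.~Jelisiejew and A.~Smoktunowicz, \emph{On a conjecture by Michael Wemyss regarding the calculation of GV invariants}, arXiv:2602.05919.

\bibitem[KP]{KP} J.~Karmazyn and S.~Pan, \emph{Centres and semisimple deformations of contraction algebras}, arXiv:2611.09220.

\bibitem[K08]{K08} S.~Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. \textbf{79} (2008), 185--195.

\bibitem[KL]{KL} D.~Krashen and M.~Lieblich, \emph{The Clifford algebra of a finite morphism}, arXiv:1509.07195.

\bibitem[Nam]{Nam} Y.~Namikawa, \emph{Stratified local moduli of Calabi--Yau threefolds}, Topology \textbf{41} (2002), 1219--1237.

\bibitem[Pan]{Pan} S.~Pan, \emph{The $E_6$ normal forms: semisimple deformations, geometry, DT invariants, and the $E_{6,\infty}$ order}, arXiv:2610.13745.

\bibitem[T]{T} Y.~Toda, \emph{Non-commutative width and Gopakumar--Vafa invariants}, Manuscripta Math. \textbf{148} (2015), 521--533.

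\bibitem[VdB87]{VdB87} M.~Van den Bergh, \emph{Linearisations of binary and ternary forms}, J. Algebra \textbf{109} (1987), 172--183.

\bibitem[VdB04]{VdB04} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[VdB15]{VdB15} M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\bibitem[Wem]{Wem} M.~Wemyss, \emph{The taming of 3-fold flops}, arXiv:2610.31079.

\end{thebibliography}

\end{document}
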